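# Filter-Laver measurability: exact characterizations, and a Borel filter that needs an inaccessible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $\mathbb L_{F^+}$-measurability of all $\mathbf\Delta^1_2$ sets, and of all $\mathbf\Sigma^1_2$ sets, for every $\mathbf\Sigma^1_2$ filter $F$. The two statements are not equivalent, even for the summable filter. This answers a question of Khomskii. We construct a $\mathbf\Sigma^0_4$ filter for which the $\mathbf\Sigma^1_2$ statement has the strength of an inaccessible cardinal, and show that this complexity is optimal. We also extend Khomskii's characterization of $\mathbf\Sigma^1_2(\mathbb L_F)$ from analytic filters to $\mathbf\Sigma^1_2$ filters.

## 1. Introduction

All filters are proper filters on $\omega$, or on another countable set, containing the cofinite filter $\mathsf{Cof}$. The family $F^+$ of *positive* sets consists of the sets meeting every member of $F$.

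For a tree $T\subseteq\omega^{<\omega}$, put $\operatorname{succ}_T(s)=\{n:s^\frown n\in T\}$, and let $T^*$ be the set of nodes extending its stem. We have $T\in\mathbb L_F$ if $\operatorname{succ}_T(s)\in F$ for all $s\in T^*$. The class $\mathbb L_{F^+}$ is defined likewise.

A set $B\subseteq\omega^\omega$ is *$\mathbb L_F$-measurable* if it has the Baire property in the topology $\tau_F$ with base $\{[T]:T\in\mathbb L_F\}$. It is *$\mathbb L_{F^+}$-measurable* if every $T\in\mathbb L_{F^+}$ has a subtree $S\in\mathbb L_{F^+}$ with $[S]\subseteq B$ or $[S]\cap B=\emptyset$. These are the notions of [K, Fact 2.3 and Lemma 2.5]. We write $\mathbf\Gamma(\mathbb P)$ for "all $\mathbf\Gamma$ sets are $\mathbb P$-measurable", and use two further abbreviations:

- $\mathsf{Dom}$: for every real $r$ there is a dominating real over $L[r]$.
- $\mathsf{IR}$: for every real $r$, $\omega_1^{L[r]}<\omega_1$.

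The statement $\mathsf{IR}$ is equiconsistent with an inaccessible cardinal.

### Previous results

For ordinary Laver forcing $\mathbb L=\mathbb L_{\mathsf{Cof}^+}$, Brendle and Löwe [BL] proved that $\mathbf\Delta^1_2(\mathbb L)$, $\mathbf\Sigma^1_2(\mathbb L)$ and $\mathsf{Dom}$ are equivalent. Using Miller's dichotomy [M] and Ikegami's framework [Ik], Khomskii proved the following for **analytic** $F$ [K, Theorems 5.7, 5.15, 5.16].

- **(K1)** $\mathbf\Sigma^1_2(\mathbb L_F)\iff\mathsf{IR}$.
- **(K2)** $\mathbf\Delta^1_2(\mathbb L_F)$ holds iff all $\mathbf\Sigma^1_2$ sets have the Baire property and, for every $r$, some pseudointersection of $F\cap L[r]$ meets every member of $F^+\cap L[r]$ infinitely.
- **(K3)** $\mathbf\Delta^1_2(\mathbb L_{F^+})$ implies that $\mathsf{Dom}$ holds and each $F\cap L[r]$ has an infinite pseudointersection. The converse holds if $F$ is $K$-uniform.

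Here $F$ is *$K$-uniform* if for each $X\in F^+$ there is $\pi:\omega\to X$ with $\pi^{-1}[A]\in F$ for all $A\in F$.

Question 5.17 of [K] asks for a similar characterization of $\mathbf\Sigma^1_2(\mathbb L_{F^+})$, and whether it is equivalent to $\mathbf\Delta^1_2(\mathbb L_{F^+})$. (The second half is printed with $\mathbf\Sigma^1_2(\mathbb L_F)$. This appears to be a misprint, since that version already fails for $\mathsf{Cof}$.) Later work on $\mathbb L_{F^+}$ treats cardinal invariants [CM] and forcing properties [GNR]. I know of no earlier answer to the question.

### New results

Consider the following principles.

- $\mathsf{Inf}(F)$: for every real $r$ and every $X\in F^+$ there is an infinite $C\subseteq X$ such that $C\subseteq^*A$ for all $A\in F\cap L[r]$.
- $\mathsf{Pos}(F)$: for every real $r$ and every $X\in F^+$ there are positive sets $X\supseteq X_0\supseteq X_1\supseteq\cdots$ such that every $A\in F\cap L[r]$ includes some $X_n$.

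**Theorem A.** *For every $\mathbf\Sigma^1_2$ filter $F$:*

1. $\mathbf\Sigma^1_2(\mathbb L_F)\iff\mathsf{IR}$.
2. $\mathbf\Delta^1_2(\mathbb L_{F^+})\iff\mathsf{Dom}\wedge\mathsf{Inf}(F)$.
3. $\mathbf\Sigma^1_2(\mathbb L_{F^+})\iff\mathsf{Dom}\wedge\mathsf{Pos}(F)$.

Part (1) extends (K1). Part (2) turns (K3) into an equivalence with no uniformity hypothesis. Part (3) answers the first half of Khomskii's question. The next two theorems answer the second half negatively.

**Theorem B.**

1. *There is a $\mathbf\Sigma^0_4$ filter $F_*$ such that $\mathbf\Sigma^1_2(\mathbb L_{F_*^+})\iff\mathsf{IR}$.*
2. *If $\mathfrak p>\aleph_1$, then $\mathbf\Delta^1_2(\mathbb L_{F^+})$ holds for all $\mathbf\Sigma^1_2$ filters, and $\mathbf\Sigma^1_2(\mathbb L_{F^+})$ holds for all $\mathbf\Pi^0_4$ filters.*

Forcing $\mathsf{MA}_{\aleph_1}$ over $L$ gives $\mathfrak p>\aleph_1$ and $\omega_1^L=\omega_1$. Hence the $\mathbf\Delta^1_2$ and $\mathbf\Sigma^1_2$ statements for $F_*$ differ in consistency strength, and no $\mathbf\Pi^0_4$ filter can replace $F_*$.

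The two statements also differ for classical filters. Put $w(N)=\sum_{n\in N}1/(n+1)$, and call $N$ *summable* if $w(N)<\infty$. Let $F_s$ be the filter of complements of summable sets, and let $F_d\supseteq F_s$ be the filter of sets of asymptotic density one.

**Theorem C.** *If ZFC is consistent, then it is consistent that for both $F=F_s$ and $F=F_d$, $\mathbf\Delta^1_2(\mathbb L_{F^+})$ holds and $\mathbf\Sigma^1_2(\mathbb L_{F^+})$ fails.*

The filter $F_s$ is $F_\sigma$, the least possible complexity. The filter $F_d$ is $K$-uniform (Section 7).

## 2. Preliminaries

We use Shoenfield absoluteness, $\mathbf\Sigma^1_2$ uniformization, and the boundedness theorem for analytic subsets of $\mathrm{WO}$, the set of codes of countable well-orders. Standard facts about Laver and random forcing are in [BJ].

In Sections 2–4, $F$ is a $\mathbf\Sigma^1_2$ filter. It suffices to check our principles for sufficiently large parameters, so **we consider only reals $r$ for which $F$ is $\Sigma^1_2(r)$**. By Shoenfield absoluteness, $F\cap L[r]$ and $F^+\cap L[r]$ then belong to $L[r]$.

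Say that $x\in\omega^\omega$ *obeys* $\varphi:\omega^{<\omega}\to F$ if $x(n)\in\varphi(x{\restriction}n)$ for all but finitely many $n$. Let $\Phi_r$ be the set of such functions $\varphi$ in $L[r]$, and put
$$Z_r=\{x: x\text{ obeys every }\varphi\in\Phi_r\}.$$
These are the $F$-dominating reals over $L[r]$ of [K]. The set $\Phi_r$ and the complement of $Z_r$ are $\mathbf\Sigma^1_2$.

**Keeping the stem.** In the definition of $\mathbb L_{F^+}$-measurability we may require $S$ to have the same stem as $T$ [K, Lemma 2.5]. Indeed, call $s\in T^*$ good if some subtree with stem $s$ is as required. If a positive set of successors of $s$ are good, then a positive set of them give the same alternative, so $s$ is good. If the stem of $T$ were not good, we could therefore build $T'\subseteq T$ in $\mathbb L_{F^+}$ with no good node, contradicting measurability.

**Ranks.** We use the usual rank analysis for Laver and Hechler trees. For $D\subseteq\omega^{<\omega}$ define
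$$D^\beta=D\cup\Big\{s:\{n:s^\frown n\in\textstyle\bigcup_{\gamma<\beta}D^\gamma\}\in F^+\Big\},\qquad \overline D=\bigcup_\beta D^\beta.$$
The *$D$-rank* of $s\in\overline D$ is the least $\beta$ with $s\in D^\beta$. The definition gives:

- **(R1)** If $s\in\overline D\setminus D$, then the set of $n$ such that $s^\frown n$ lies in $\overline D$ and has smaller $D$-rank than $s$ is positive.
- **(R2)** If $s\notin\overline D$, then $\{n:s^\frown n\notin\overline D\}\in F$.

For $D\in L[r]$, this recursion is computed correctly in $L[r]$ from $F\cap L[r]$.

## 3. Reduction to the sets $Z_r$

The first lemma is a version of Miller's dichotomy [M] for $\mathbf\Sigma^1_2$ sets.

**Lemma 1.** *If $B$ is $\Sigma^1_2(r)$ and $B\cap Z_r\neq\emptyset$, then $[S]\subseteq B$ for some $S\in\mathbb L_{F^+}$.*

*Proof.* Let $U\in L[r]$ be the Shoenfield tree on $\omega\times\omega_1$ that projects to $B$. Put
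$$P_0=\{(s,u):s\in\omega^{<\omega},\ |u|\le|s|,\ (s{\restriction}|u|,u)\in U\}.$$
For $P\subseteq P_0$ let $D(P,u)=\{s:\exists\xi\ (s,u^\frown\xi)\in P\}$. Define
$$P_{\alpha+1}=\{(s,u)\in P_\alpha:s\in\overline{D(P_\alpha,u)}\},$$
and take intersections at limits. This recursion takes place in $L[r]$ and stabilizes at some set $P_\infty$.

*Step 1: $P_\infty\ne\emptyset$.* Suppose otherwise. For $(s,u)\in P_0$ let $\rho(s,u)$ be the ordinal $\alpha$ with $(s,u)\in P_\alpha\setminus P_{\alpha+1}$. Then $s\notin\overline{D(P_\alpha,u)}$. In particular $s\notin D(P_\alpha,u)$, so
$$(s,u^\frown\xi)\in P_0\ \Longrightarrow\ \rho(s,u^\frown\xi)<\rho(s,u).\tag{1}$$
If $s^\frown n\notin\overline{D(P_\alpha,u)}$, then $(s^\frown n,u)\in P_0\setminus P_{\alpha+1}$. So (R2) gives
$$\varphi_u(s):=\{n:\rho(s^\frown n,u)\le\rho(s,u)\}\in F.$$
Put $\varphi_u(s)=\omega$ when $(s,u)\notin P_0$. Each $\varphi_u$ belongs to $\Phi_r$.

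Take $x\in B\cap Z_r$ and $y$ with $(x,y)\in[U]$. For each $k$, the real $x$ obeys $\varphi_{y\restriction k}$. Thus the sequence $\langle\rho(x{\restriction}n,y{\restriction}k):n\ge k\rangle$ is eventually nonincreasing, so it has an eventual value $\alpha_k$. By (1), $\alpha_{k+1}<\alpha_k$ for all $k$, which is impossible.

*Step 2: constructing $S$.* Write $D_u=D(P_\infty,u)$. Every $(s,u)\in P_\infty$ satisfies $s\in\overline{D_u}$. Call $(s,u)\in P_0$ *ready* if $s\in\overline{D_u}\setminus D_u$.

If $(s,u)\in P_0$ and $s\in\overline{D_u}$, then $(s,v)$ is ready for some $v\supseteq u$. To see this, take $v\supseteq u$ of maximal length with $(s,v)\in P_0$ and $s\in\overline{D_v}$; the length is bounded by $|s|$. If $s\in D_v$, then some $(s,v^\frown\xi)$ lies in $P_\infty$, contradicting maximality.

By Step 1 there is therefore a ready pair $(s_0,u_{s_0})$. We build $S$ with stem $s_0$, and labels $u_s$ for $s\in S^*$, keeping $(s,u_s)$ ready. Given $s$, let $\operatorname{succ}_S(s)$ be the positive set supplied by (R1) for $D_{u_s}$. For each resulting successor $t$, choose $u_t\supseteq u_s$ with $(t,u_t)$ ready.

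Along a branch $x$ of $S$ the labels are not eventually constant, since ranks would then decrease forever. Their union $y$ is thus infinite, and $(x,y)\in[U]$. Hence $x\in B$. ∎

**Lemma 2.** *If $\mathbf\Delta^1_2(\mathbb L_{F^+})$ holds, then $Z_r\cap[T]\ne\emptyset$ for all $r$ and all $T\in\mathbb L_{F^+}$.*

*Proof.* Suppose $Z_r\cap[T]=\emptyset$. Consider the relation between $x\in[T]$ and $c\in2^\omega$ given by
$$c\in\mathrm{WO}\ \text{ and }\ \exists\varphi\in\Phi_r\cap L_{\|c\|}[r]\ (x\text{ does not obey }\varphi).$$
It is $\mathbf\Sigma^1_2$ and has domain $[T]$. Uniformize it by $f:[T]\to\mathrm{WO}$ with $\mathbf\Sigma^1_2$ graph. Each set $\{x\in[T]:f(x)(n)=1\}$ is $\mathbf\Delta^1_2$, hence measurable.

Let $k$ be the length of the stem of $T$, and put $T_0=T$. To obtain $T_{n+1}$, shrink $T_n$ above each node $s$ of length $k+n$ to an $\mathbb L_{F^+}$-tree with stem $s$ on whose branches $f(x)(n)$ is constant. Each successor set changes only finitely often, so $S=\bigcap_nT_n\in\mathbb L_{F^+}$. The function $f$ is continuous on $[S]$.

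By boundedness, there is $\alpha<\omega_1$ with $\|f(x)\|<\alpha$ for all $x\in[S]$. Enumerate $\Phi_r\cap L_\alpha[r]$ as $\{\varphi_i:i<\omega\}$. Recursively choose $x\in[S]$ with
$$x(n)\in\operatorname{succ}_S(x{\restriction}n)\cap\bigcap_{i\le n}\varphi_i(x{\restriction}n)\qquad(n\ge k).$$
Then $x$ obeys every $\varphi_i$, contradicting the choice of $f(x)$. ∎

For analytic $F$, the next statement is essentially [K, Corollary 5.6(3),(4)].

**Proposition 3.**

(a) *$\mathbf\Delta^1_2(\mathbb L_{F^+})$ holds iff $Z_r\cap[T]\ne\emptyset$ for all $r$ and all $T\in\mathbb L_{F^+}$.*

(b) *$\mathbf\Sigma^1_2(\mathbb L_{F^+})$ holds iff for all $r$, every $T\in\mathbb L_{F^+}$ has a subtree $S\in\mathbb L_{F^+}$ with $[S]\subseteq Z_r$.*

*Proof.* (a) Necessity is Lemma 2. For sufficiency, let $B$ be $\mathbf\Delta^1_2$, and choose $r$ so that $[T]\cap B$ and $[T]\setminus B$ are $\Sigma^1_2(r)$. One of them meets $Z_r$, and Lemma 1 applies to it.

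(b) For necessity, the complement of $Z_r$ is measurable, and by Lemma 2 it includes no $[S]$. For sufficiency, let $B\cap[T]$ be $\Sigma^1_2(r)$, and take $S\subseteq T$ with $[S]\subseteq Z_r$. Either $[S]\cap B=\emptyset$, or Lemma 1 applies to $B\cap[T]$. ∎

## 4. Proof of Theorem A

### Sufficiency in (2) and (3)

Assume $\mathsf{Dom}$, and either $\mathsf{Inf}(F)$ or $\mathsf{Pos}(F)$. Fix $r$ and $T\in\mathbb L_{F^+}$. For each $s\in T^*$ choose infinite sets
$$\operatorname{succ}_T(s)\supseteq X^s_0\supseteq X^s_1\supseteq\cdots$$
such that every member of $F\cap L[r]$ includes one of them. Under $\mathsf{Inf}(F)$, use the tails of a pseudointersection. Under $\mathsf{Pos}(F)$, choose them positive.

Let $r'$ code $r$, $T$ and this array. For $\varphi\in\Phi_r$, the function
$$h_\varphi(s)=\min\{n:X^s_n\subseteq\varphi(s)\}\qquad(s\in T^*)$$
belongs to $L[r']$. By $\mathsf{Dom}$ there is $d:T^*\to\omega$ such that, for each $\varphi\in\Phi_r$, we have $h_\varphi(s)\le d(s)$ for all but finitely many $s$.

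Let $S\subseteq T$ have the same stem as $T$ and satisfy $\operatorname{succ}_S(s)=X^s_{d(s)}$ for $s\in S^*$. For each $\varphi\in\Phi_r$, all but finitely many $s\in S^*$ satisfy $\operatorname{succ}_S(s)\subseteq\varphi(s)$. Thus $\emptyset\ne[S]\subseteq Z_r$. Under $\mathsf{Pos}(F)$ we also have $S\in\mathbb L_{F^+}$. Proposition 3 gives both conclusions.

### Necessity in (2)

Fix $r$ and $X\in F^+$. Lemma 2, applied to $X^{<\omega}$, gives $x\in Z_r\cap X^\omega$. For each $g\in\omega^\omega\cap L[r]$, the real $x$ obeys $s\mapsto\omega\setminus g(|s|)$. So $x$ is dominating over $L[r]$, and in particular has infinite range. It also obeys the constant function with value $A$, for each $A\in F\cap L[r]$. Hence $\operatorname{ran}(x)$ witnesses $\mathsf{Inf}(F)$.

### Necessity in (3)

Assume $\mathbf\Sigma^1_2(\mathbb L_{F^+})$. Part (2) gives $\mathsf{Dom}$. Fix $r$ and $X\in F^+$.

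If $F\cap L[r]=\{A_i:i<\omega\}$ is countable, take $X_n=X\cap A_0\cap\dots\cap A_n$. So assume it is uncountable. Then $\omega_1^{L[r]}=\omega_1$. By Proposition 3, fix $S\subseteq X^{<\omega}$ in $\mathbb L_{F^+}$ with $[S]\subseteq Z_r$.

**Claim.** *There is $s\in S^*$ such that, for every $A\in F\cap L[r]$, only finitely many $t\in S$ extending $s$ have $\operatorname{succ}_S(t)\not\subseteq A$.*

Suppose not, and choose a counterexample $A_s$ for each $s\in S^*$. All the $A_s$ lie in some $L_\alpha[r]$ with $\alpha<\omega_1$. Since $\omega_1^{L[r]}=\omega_1$, there is an enumeration $\langle B_i:i<\omega\rangle\in L[r]$ of $F\cap L_\alpha[r]$. Fix a recursive bijection $e:\omega^{<\omega}\to\omega$, and put
$$\varphi(t)=\bigcap_{i\le e(t)}B_i.$$
Then $\varphi\in\Phi_r$. For each $s\in S^*$, all but finitely many $t$ satisfy $\varphi(t)\subseteq A_s$. So each $s\in S^*$ has an extension $t\in S$ with $\operatorname{succ}_S(t)\not\subseteq\varphi(t)$.

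Repeatedly pass to such a $t$, and then to a successor of $t$ outside $\varphi(t)$. This produces a branch of $S$ that does not obey $\varphi$, contradicting $[S]\subseteq Z_r$. The claim follows.

For $s$ as in the claim, put
$$X_n=\bigcup\{\operatorname{succ}_S(t):t\in S,\ t\supseteq s,\ |t|\ge n\}.$$
These are decreasing positive subsets of $X$, and every $A\in F\cap L[r]$ includes one of them.

### Part (1)

Assume $\mathbf\Sigma^1_2(\mathbb L_F)$. We reduce to the case of $\mathsf{Cof}$. The following consequences hold for arbitrary filters by [K, Lemmas 4.11, 4.10, 4.7].

- If $F$ is an ultrafilter, then all $\mathbf\Sigma^1_2$ sets are Ramsey.
- If $F$ is not an ultrafilter, then all $\mathbf\Sigma^1_2$ sets have the Baire property.
- If $\pi:\omega\to\omega$ and $G=\{a:\pi^{-1}[a]\in F\}$ contains $\mathsf{Cof}$, then $\mathbf\Sigma^1_2(\mathbb L_G)$ holds.

If $F$ were an ultrafilter, the $\mathbf\Sigma^1_2$ set
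$$\Big\{\{n_0<n_1<\cdots\}:\bigcup_i[n_{2i},n_{2i+1})\in F\Big\}$$
would contain exactly one of $H$ and $H\setminus\{\min H\}$ for every infinite $H$. It would not be Ramsey. So $F$ is not an ultrafilter, and hence $F$ itself has the Baire property.

By Talagrand's characterization of such filters [T], there is a finite-to-one surjection $\pi:\omega\to\omega$ with $\pi[A]$ cofinite for all $A\in F$. The corresponding $G$ is $\mathsf{Cof}$. Now (K1) for $\mathsf{Cof}$ gives $\mathsf{IR}$.

Conversely, assume $\mathsf{IR}$. Let $B=\{x:\psi(x,r)\}$, where $\psi$ is $\Sigma^1_2$, and let $\mathbb P=\mathbb L_F\cap L[r]$. Then $\mathbb P\in L[r]$. Since $\omega_1$ is inaccessible in $L[r]$, only countably many subsets of $\mathbb P$ lie in $L[r]$.

Let $\mathcal D\in L[r]$ be dense in $\mathbb P$. We show that the $\tau_F$-open set $O_{\mathcal D}=\bigcup_{S\in\mathcal D}[S]$ is dense. Let $W$ be the set of stems of members of $\mathcal D$. If some $s$ were outside $\overline W$, then (R2) would give a condition in $\mathbb P$ with stem $s$ and no extension in $\mathcal D$. Thus $\overline W=\omega^{<\omega}$. Given $T\in\mathbb L_F$, we can use (R1) to decrease the $W$-rank within $T^*$ until we reach some $t\in W$. Any $S\in\mathcal D$ with stem $t$ has $[S]\cap[T]\neq\emptyset$.

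The intersection of all the $O_{\mathcal D}$ is therefore $\tau_F$-comeager. For $x$ in it, $\{S\in\mathbb P:x\in[S]\}$ is an $L[r]$-generic filter with generic real $x$. By Shoenfield absoluteness and the forcing theorem, $B$ agrees on this comeager set with the open set
$$\bigcup\{[S]:S\in\mathbb P\text{ forces }\psi(\dot x,r)\text{ over }L[r]\}.$$
So $B$ is $\mathbb L_F$-measurable. ∎

## 5. Proof of Theorem B

### Part (1)

We want a filter containing a family $\{A_z:z\in2^\omega\}$ such that no infinite subfamily has positive intersection. The idea comes from Isbell's construction of ultrafilters of maximal cofinal type [Is]. The definition below achieves this with low Borel complexity.

Let $\Omega$ be the set of clopen subsets of $2^\omega$, identified recursively with $\omega$. For $m,k\ge1$, let $\mathcal K_{m,k}$ consist of those $Y\subseteq\Omega$ for which there are points $z_1,\dots,z_m\in2^\omega$ and $k$-element sets $E_1,\dots,E_m\subseteq2^\omega$ such that
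$$\forall C\in Y\ \big(\{z_1,\dots,z_m\}\subseteq C\ \Longrightarrow\ \exists j\ E_j\subseteq C\big).\tag{2}$$
Define
$$\mathcal J=\bigcup_m\bigcap_k\mathcal K_{m,k},\qquad A_z=\{C\in\Omega:z\in C\}.$$

**Lemma 4.** *The family $\mathcal J$ is a proper $\mathbf\Sigma^0_4$ ideal containing the finite sets. It contains every $\Omega\setminus A_z$, and every $Y$ for which $\bigcap Y$ is infinite.*

*Proof.* Each $\mathcal K_{m,k}$ is closed under subsets. If $Y\in\mathcal K_{m,k}$ and $Y'\in\mathcal K_{m',k}$, concatenating the witnesses gives $Y\cup Y'\in\mathcal K_{m+m',k}$. So $\mathcal J$ is an ideal.

For properness, take any $z_1,\dots,z_m$ and any $(m+1)$-element sets $E_1,\dots,E_m$. Choose $e_j\in E_j\setminus\{z_1,\dots,z_m\}$. Some clopen set contains every $z_i$ and no $e_j$. Thus $\Omega\notin\mathcal K_{m,m+1}$ for every $m$.

For the last assertion use $m=1$. For $\Omega\setminus A_z$, take $z_1=z$. If $\bigcap Y$ is infinite, take for $E_1$ any $k$ of its points. Every nonempty clopen set is infinite, and $\emptyset\notin A_z$, so these two cases also cover all singletons.

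Finally, list each $E_j$ as a $k$-tuple of distinct points. The possible witnesses then form an open, hence $\sigma$-compact, subset of $(2^\omega)^{m+mk}$. Condition (2) is closed in $Y$ and the witnesses jointly. So $\mathcal K_{m,k}$ is a projection of a $\sigma$-compact set, and is $F_\sigma$. Hence $\mathcal J$ is $\mathbf\Sigma^0_4$. ∎

Let $F_*$ be the filter dual to $\mathcal J$. Assume $\mathbf\Sigma^1_2(\mathbb L_{F_*^+})$ and fix $r$. By Theorem A(3) there are positive sets $X_n\subseteq\Omega$ such that every member of $F_*\cap L[r]$ includes one of them.

If $z\in2^\omega\cap L[r]$, then $A_z\in F_*\cap L[r]$. So $X_n\subseteq A_z$ for some $n$, which means that $z$ belongs to every $C\in X_n$. Therefore
$$2^\omega\cap L[r]\subseteq\bigcup_n\ \bigcap_{C\in X_n}C.$$
Each intersection on the right is finite by Lemma 4. Hence $L[r]$ has countably many reals, and $\mathsf{IR}$ holds.

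Conversely, under $\mathsf{IR}$ every $L[r]$ has countably many reals. Then $\mathsf{Dom}$ holds, and $\mathsf{Pos}(F)$ holds for every filter. Apply Theorem A(3).

### Part (2)

Assume $\mathfrak p>\aleph_1$. Every $L[r]$ has at most $\aleph_1$ reals, and $\mathfrak b\ge\mathfrak p$, so $\mathsf{Dom}$ holds. For $X\in F^+$, all finite intersections from $\{A\cap X:A\in F\cap L[r]\}$ are infinite, so $\mathsf{Inf}(F)$ holds. Theorem A(2) gives the first assertion.

For the second we use a theorem of Debs and Saint Raymond [DS]: *every free $\mathbf\Pi^0_4$ filter has rank one, that is, it can be separated from its dual ideal by an $F_\sigma$ set.* By applying complementation, we may take the $F_\sigma$ set to contain the ideal.

Let $F$ be $\mathbf\Pi^0_4$, and fix $r$ and $X\in F^+$. The filter
$$F|X=\{A\cap X:A\in F\}=\{B\subseteq X:B\cup(\omega\setminus X)\in F\}$$
is also $\mathbf\Pi^0_4$. So there are compact sets $K_0\subseteq K_1\subseteq\cdots\subseteq\mathcal P(X)$, disjoint from $F|X$, whose union contains every nonpositive subset of $X$. The closure of $K_n$ under subsets is still compact and disjoint from $F|X$. We may thus assume that each $K_n$ is closed under subsets.

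Consider the following subsets of the countable set $[X]^{<\omega}$:
$$[X]^{<\omega}\setminus K_n\quad(n<\omega),\qquad [A\cap X]^{<\omega}\quad(A\in F\cap L[r]).$$
Since $A\cap X\notin K_n$ and $K_n$ is closed, all sufficiently long finite initial segments of $A\cap X$ lie outside $K_n$. Hence all finite intersections from this family are infinite. As $\mathfrak p>\aleph_1$, the family has an infinite pseudointersection $\mathcal A\subseteq[X]^{<\omega}$. Put $Y=\bigcup\mathcal A$.

For each $n$, the set $Y$ has a subset outside $K_n$, so $Y\notin K_n$. Thus $Y$ is positive. For each $A\in F\cap L[r]$, all but finitely many members of $\mathcal A$ are subsets of $A$, so $Y\subseteq^*A$. The sets $Y\setminus n$ witness $\mathsf{Pos}(F)$, and Theorem A(3) applies. ∎

## 6. Proof of Theorem C

The next two lemmas are Borel–Cantelli arguments of a kind known from work on destroying the summable and density ideals [HH, FZ]. In particular, positive pseudointersections, used here and in the preceding proof, are the subject of Farkas and Zdomskyy's paper [FZ]. Theorem A is what connects them to measurability.

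**Lemma 5.** *If $F\supseteq F_s$ and $\mathsf{Pos}(F)$ holds, then $2^\omega\cap L[r]$ is null for every $r$.*

*Proof.* Let $(X_n)$ witness $\mathsf{Pos}(F)$ for $r$ and $X=\omega$. No $X_n$ is summable, so we can choose pairwise disjoint finite sets $a_n\subseteq X_n$ with $w(a_n)\ge1$. The set $Y=\bigcup_na_n$ is not summable, and it has finite intersection with every summable set in $L[r]$.

Split $\omega$ into consecutive intervals $J_n$ of lengths $\lceil\log_2(n+1)\rceil$. For $z\in2^\omega$ let
$$N(z)=\{n:z\text{ vanishes on }J_n\}.$$
The events "$n\in N(z)$" are independent, with probabilities between $\frac1{2(n+1)}$ and $\frac1{n+1}$. The expectation of $w(N(z))$ is at most $\sum_n(n+1)^{-2}$, so $N(z)$ is almost surely summable. By the second Borel–Cantelli lemma, $N(z)\cap Y$ is almost surely infinite. No $z\in L[r]$ has both properties. ∎

**Lemma 6.** *Suppose that $\mathsf{Dom}$ holds and that there is a random real over every $L[r]$. Then $\mathsf{Inf}(F_s)$ and $\mathsf{Inf}(F_d)$ hold.*

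*Proof.* Let $F$ be either filter, and let $X\in F^+$. There are pairwise disjoint finite sets $a_n\subseteq X$, with probability measures $\mu_n$ on them, such that
$$\mu_n(a_n\setminus A)\to0\quad\text{for all }A\in F.\tag{3}$$
For $F_s$, take $w(a_n)\ge1$ and normalize $w$. For $F_d$, there are $\varepsilon>0$ and infinitely many $k$ with $|X\cap[2^k,2^{k+1})|\ge\varepsilon2^k$. Use these intersections with their uniform measures.

Enlarge $r$ to code the sequence $(a_n,\mu_n)$, and let $d$ be a strictly increasing dominating real over $L[r]$. For $A\in F\cap L[r]$, the function
$$i\mapsto\min\{m:\forall n\ge m\ \ \mu_n(a_n\setminus A)\le2^{-i}\}$$
is in $L[r]$. Hence $\sum_i\mu_{d(i)}(a_{d(i)}\setminus A)<\infty$. By the first Borel–Cantelli lemma,
$$\Big\{c\in\prod_ia_{d(i)}:c(i)\notin A\text{ for infinitely many }i\Big\}$$
is null for the product measure. It is a Borel set coded in $L[r,d]$.

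The product measure is the image of Lebesgue measure under a Borel map coded in $L[r,d]$. The image $c$ of a random real over $L[r,d]$ therefore avoids all these sets. Its range is an infinite subset of $X$ almost contained in every $A\in F\cap L[r]$. ∎

*Proof of Theorem C.* Force over $L$ with the countable support iteration of Laver forcing of length $\omega_2$. The extension satisfies $\mathfrak b=\aleph_2$. Judah and Shelah [JS] proved that the ground model reals have outer measure one in it.

Now add $\aleph_2$ random reals with the measure algebra. This forcing is ccc and $\omega^\omega$-bounding, so $\mathfrak b=\aleph_2$ persists. It forces $\operatorname{cov}(\mathcal N)\ge\aleph_2$. By Fubini's theorem, it keeps non-null sets non-null (see [BJ, Section 6.3]).

In the final model there are dominating and random reals over every $L[r]$, while $2^\omega\cap L$ is not null. For both filters, Lemma 6 gives $\mathsf{Inf}(F)$ and Lemma 5 refutes $\mathsf{Pos}(F)$. Apply Theorem A. ∎

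## 7. Remarks on sharpness

**The quantifier over $X$ in $\mathsf{Inf}(F)$ is necessary.** Let $F$ consist of the subsets of $\omega\times2$ whose section at $0$ is cofinite and whose section at $1$ is in $F_s$. Then $\omega\times\{0\}$ is a pseudointersection of all of $F$.

Work in the Laver model over $L$, where $\mathsf{Dom}$ holds. Given an infinite $C\subseteq\omega$, choose $f(k)\in[2^k,2^{k+1})$, with $f(k)\in C$ whenever possible. The Laver property gives $H\in L$ with $f(k)\in H(k)\subseteq[2^k,2^{k+1})$ and $|H(k)|\le k+1$. Then $\bigcup_kH(k)$ is a summable set in $L$ meeting $C$ infinitely. So $\mathsf{Inf}(F)$ fails at $X=\omega\times\{1\}$. Thus the converse in (K3) can fail without $K$-uniformity.

**The sequence in $\mathsf{Pos}(F)$ cannot be replaced by a single positive pseudointersection.** Let $F$ consist of the subsets of $\omega\times\omega$ all but finitely many of whose columns are cofinite. A set is positive iff it has infinitely many infinite columns. The complement of each column lies in $F\cap L$, so $F\cap L$ has no positive pseudointersection. However, $\mathsf{Dom}$ implies $\mathsf{Pos}(F)$: for $d$ dominating over $L[r]$, take
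$$X_n=\{(i,j)\in X:i\ge n,\ j\ge d(i)\}.$$

**$K$-uniformity does not make the two levels equivalent.** By Theorem C, it suffices to check the known fact that $F_d$ is $K$-uniform. Given $X\in F_d^+$, take the sets $a_n$ from Lemma 6. Let $\pi:\omega\to X$ list $a_0$ repeatedly, then $a_1$ repeatedly, and so on, listing $a_n$ exactly $(n+1)|a_{n+1}|$ times. An initial segment of this list consists of complete copies of the $a_n$ and at most one incomplete copy, whose relative length tends to zero. By (3), $\pi^{-1}[A]$ has density one for every $A\in F_d$.
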